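\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{corr}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pl}{\partial}
\newcommand{\jet}{\mathrm{j}}
\newcommand{\WF}{\mathrm{WF}_h}
\newcommand{\comp}{\Psi_h^{\mathrm{comp}}}

\title{The Liv\v{s}ic theorem at integer regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every smooth Anosov flow or diffeomorphism and every integer $k\geq 1$, we decide whether continuous solutions of the cohomological equation with $C^k$ data are of class $C^k$. This holds exactly when the derivative cocycle has no nonzero bounded orbit on homogeneous polynomials of degree $k$ in the transverse variables. Otherwise a full logarithm is lost. For volume preserving Anosov flows in dimension three, and for geodesic flows of real hyperbolic manifolds, there is no loss when $k$ is odd and there is a loss when $k$ is even.
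\end{abstract}

\maketitle

\section{Introduction}

This paper is about the exact regularity of solutions of the cohomological equation $Xu=f$, where $X$ is a smooth Anosov vector field on a closed connected manifold $M$.

Suppose that $u$ is continuous. Liv\v{s}ic \cite{Li} showed that $u$ is $C^1$ when $f$ is $C^1$. The corresponding statement in $C^\infty$ is due to Guillemin--Kazhdan \cite{GK} for negatively curved surfaces and to de la Llave--Marco--Moriy\'on \cite{DMM} in general. With the regularity lemma of Journ\'e \cite{Jo}, one finds that $f\in C^r$ implies $u\in C^r$ whenever $r$ is \emph{not an integer}; see also \cite{Ve,HuKa}, and the account in \cite{Wi}. Microlocal methods give statements without loss in Sobolev spaces, by Guillarmou \cite{Gu}, and in H\"older--Zygmund spaces, by Guedes Bonthonneau--Lefeuvre \cite{GBL}.

For an integer $k\geq 2$ and $f\in C^k$, these results place $u$ in the Zygmund space $C^k_*$. The derivatives of order $k-1$ of $u$ then have modulus of continuity $\delta|\log\delta|$, but it does not follow that $u\in C^k$. To our knowledge, the systems for which this last step can be taken have not been determined. We determine them here.

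Let $\varphi_t$ be the flow of $X$ and let $TM=\rr X\oplus E_s\oplus E_u$ be its Anosov splitting. Denote by $\mc P^k$ the bundle whose fibre at $x$ is the space of homogeneous polynomials of degree $k$ on $T_xM/\rr X(x)$. The flow acts on it by
\[ \mc L_t:\mc P^k_x\to \mc P^k_{\varphi_t(x)},\qquad \mc L_tP=P\circ d\varphi_{-t}.\]
We call the flow \emph{$k$-resonant} if some nonzero $P\in\mc P^k$ satisfies $\sup_{t\in\rr}|\mc L_tP|<\infty$.

The solutions with $C^k$ data form the Banach space
\[ \mc B_k:=\{u\in C^0(M);\ Xu\in C^k(M)\},\qquad \|u\|_{\mc B_k}:=\|u\|_{C^0}+\|Xu\|_{C^k},\]
where $Xu$ is taken in the sense of distributions. To measure their regularity, fix a Riemannian metric and smooth vector fields $Y_1,\dots,Y_q$ spanning $TM$. For $u\in C^{k-1}(M)$ put
\[ m_u(\delta):=\max_{|I|\leq k-1}\ \sup_{d(x,x')\leq\delta}|Y^Iu(x)-Y^Iu(x')|,\]
where $Y^I$ is a product of $|I|$ of the fields $Y_i$. If $u\in C^k$, then $m_u(\delta)=O(\delta)$. The main result is the following dichotomy.

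\begin{theo}\label{main}
Let $X$ generate a smooth Anosov flow on a closed manifold, and let $k\geq1$ be an integer.\\
1) If the flow is not $k$-resonant, then $\mc B_k\subset C^k(M)$ and
\[ \|u\|_{C^k}\leq C\big(\|Xu\|_{C^k}+\|u\|_{C^0}\big).\]
2) If the flow is $k$-resonant, the bound $m_u(\delta)=O(\delta|\log\delta|)$, valid for all $u\in\mc B_k$, cannot be improved. For each positive function $\omega$ with $\omega(\delta)=o(\delta|\log\delta|)$ as $\delta\to0$, there is a residual set of $u\in\mc B_k$ such that
\[ \limsup_{\delta\to0}\ m_u(\delta)/\omega(\delta)=\infty.\]
In particular $\mc B_k\not\subset C^k(M)$.
\end{theo}

Neither transitivity nor an invariant volume is assumed. By suspension, the theorem also holds for an Anosov diffeomorphism $F$, with $u\circ F-u$ in place of $Xu$ and with polynomials on $TM$.

The loss is easy to see for the map $(x,y)\mapsto(\lambda x,\lambda^{-1}y)$ near the origin. The function $u=xy\log|\log(x^2+y^2)|$ is not $C^2$, while its coboundary is. This is the classical counterexample to $C^2$ estimates for the Laplacian, and it may well be known to experts in this setting. Theorem \ref{main} says that bounded orbits of polynomials are the only obstruction, and that each of them, periodic or not, causes the largest possible loss.

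We say that \emph{$C^k$ regularity holds} if $\mc B_k\subset C^k(M)$. In dimension three, the criterion can be read from the periodic orbits. For such an orbit $\gamma$, let $\chi_u(\gamma)>0$ and $-\chi_s(\gamma)<0$ be its Lyapunov exponents, and set
\[ r:=\sup_\gamma\ \max\Big(\frac{\chi_u(\gamma)}{\chi_s(\gamma)},\frac{\chi_s(\gamma)}{\chi_u(\gamma)}\Big).\]

\begin{corr}\label{dim3}
For a transitive Anosov flow in dimension three, or an Anosov diffeomorphism of a surface, $C^k$ regularity holds if and only if
\[ k \textrm{ is odd}\quad\textrm{and}\quad (k-1)\,r<k+1.\]
If there is a smooth invariant volume, it thus holds exactly for odd $k$. If there is none, it holds for only finitely many $k$.
\end{corr}

The volume preserving case includes the geodesic flows of all Anosov surfaces. In higher dimension we obtain the following.

\begin{corr}\label{higher}
1) For an Anosov geodesic flow, $C^k$ regularity fails for all even $k$. It holds for odd $k$ if the sectional curvatures lie in $[-a^2,-b^2]$ with $0<b\leq a$ and $(k-1)a<(k+1)b$.\\
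2) For the geodesic flow of a closed real hyperbolic manifold, it holds exactly for odd $k$. For the other closed locally symmetric spaces of negative curvature, it holds only for $k=1$.\\
3) For a hyperbolic automorphism of a torus, it holds if and only if no product of $k$ eigenvalues, with repetitions allowed, has modulus one.\\
4) For every transitive Anosov flow on $M$, it fails whenever $k$ is a multiple of $\dim M-1$.
\end{corr}

The proof of Theorem \ref{main} starts from the Zygmund estimate of \cite{GBL}. That estimate is exactly what is needed to smooth $u$ while keeping $Xu$ bounded in $C^k$. If the $k$-jets of the smoothed functions were unbounded, a normalized limit of them would be a bounded orbit in $\mc P^k$. This type of compactness argument is familiar from Simon's proof of the Schauder estimates \cite{Sim}. Cocycles without bounded orbits were studied by Sacker--Sell \cite{SaSe} and Ma\~n\'e \cite{Man}.

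For the converse, we spread a bounded orbit along a long orbit segment, as in Mather's work \cite{Mat}, and cut it off transversally on a logarithmic scale. Such cutoffs are a standard source of counterexamples to estimates in the uniform norm; see \cite{dLM} for the constant coefficient theory.

\section{Smoothing the solutions}

Throughout, $k\geq1$ is fixed. For $u\in\mc B_k$ and $f=Xu$, we have
\begin{equation}\label{integrated}
u\circ\varphi_t-u=\int_0^t f\circ\varphi_s\,ds .
\end{equation}
We first recall why $u$ is Lipschitz. If $x'$ is on the local strong stable manifold of $x$, then \eqref{integrated} and the uniform continuity of $u$ give
\[ u(x')-u(x)=\int_0^\infty\big(f(\varphi_t(x))-f(\varphi_t(x'))\big)dt=O(d(x,x')).\]
The same bound holds along strong unstable manifolds and along orbits. Two nearby points are joined by three arcs of these types, each of length at most a constant times the distance between the points.

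\subsection{Dyadic decomposition}
We use the semiclassical calculus as presented in \cite{Zw} and \cite[Appendix E]{DyZw}. Let $\comp$ be the class of compactly microlocalized pseudo-differential operators, and let $\WF(A)\subset T^*M$ be the wave front set of $A\in\comp$. We write $O(h^\infty)$ for an operator whose norm from $C^0$ to $C^m$ is $O(h^m)$ for every $m$.

In a chart, and modulo $O(h^\infty)$, the kernel of $A\in\comp$ is $h^{-\dim M}K_h(x,(x-y)/h)$, with $K_h$ uniformly Schwartz in its second argument. The commutator of $A$ with a vector field again lies in $\comp$. Hence, for integers $m\geq0$,
\begin{equation}\label{bounds}
\|Av\|_{C^m}\leq C\|v\|_{C^m},\qquad \|Av\|_{C^m}\leq Ch^{-m}\|v\|_{C^0}.
\end{equation}
If $\WF(A)$ avoids the zero section, the moments of $K_h$ are $O(h^\infty)$, and Taylor's formula gives
\begin{equation}\label{moments}
\|Av\|_{C^0}\leq Ch^m\|v\|_{C^m}.
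\end{equation}
For $m=1$ the Lipschitz norm may be used on the right.

Choose $\chi\in C_c^\infty((-4,4))$ equal to $1$ near $[-1,1]$. With $\Delta\geq0$ the Laplacian, set
\[ S_n:=\chi(4^{-n}\Delta),\qquad Q_n:=S_{n+1}-S_n,\qquad n\geq0.\]
We regard these operators as elements of $\comp$ with $h=2^{-n}$. Then $S_n$ is microlocally the identity near $\{|\xi|\leq1\}$, and
\[ \WF(S_n)\subset\{|\xi|<2\},\qquad \WF(Q_n)\subset\{1<|\xi|<4\}.\]
For continuous $v$, we have $S_nv\to v$ uniformly.

\subsection{The Zygmund estimate}
The next statement is the scalar case of the regularity theorem of \cite{GBL}. We include a short proof. As in \cite{Gu,GBL}, the equation is solved forward in time on one set of frequencies, backward in time on another, and by ellipticity on the rest.

\begin{prop}\label{zygmund}
For each integer $m\geq0$ there is $C>0$ such that for all $u\in\mc B_k$ and $n\geq 0$,
\[ \|Q_nu\|_{C^m}\leq C\,2^{n(m-k)}\|u\|_{\mc B_k}.\]
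Consequently $\mc B_k$ embeds continuously in $C^{k-1}(M)$, one has $S_nu\to u$ in $C^{k-1}$, and $m_u(\delta)=O(\delta|\log\delta|)$.
\end{prop}

\begin{proof}
Normalize $\|u\|_{\mc B_k}=1$, and put $f=Xu$ and $b_n=\|Q_nu\|_{C^0}$. Since $u$ is Lipschitz, $b_n=O(2^{-n})$. A microlocal partition of unity gives $Q_n=A_0+A_++A_-+O(h^\infty)$, with operators in $\comp$ satisfying
\[ \WF(A_0)\subset\{\xi(X)\neq0\},\quad \WF(A_+)\subset\{\xi|_{E_s}\neq0\},\quad \WF(A_-)\subset\{\xi|_{E_u}\neq0\}.\]
By ellipticity, $A_0=B\,hX+O(h^\infty)$ with $B\in\comp$ and $\WF(B)\subset\WF(A_0)$. So $\|A_0u\|_{C^0}\leq Ch^{k+1}$ by \eqref{moments}.

Fix an integer $p\geq1$. On the compact set $\WF(A_+)$, the norm of $\xi\circ d\varphi_{-T}$ tends uniformly to infinity as $T\to+\infty$. Choose $T=T(p)$ so that it exceeds $2^{p+1}$. As $\WF(S_{n+p})\subset\{|\xi|<2^{p+1}\}$, we get $A_+\varphi_T^*S_{n+p}=O(h^\infty)$. By \eqref{integrated},
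\[ A_+u=A_+\varphi_T^*(u-S_{n+p}u)-A_+\int_0^T\varphi_s^*f\,ds+O(h^\infty)u.\]
The operator $\varphi_T^*$ is an isometry of $C^0$, and $A_+$ does not depend on $p$. The second term is $O(h^k)$ by \eqref{moments}. We treat $A_-$ in the same way with $T<0$, and obtain
\begin{equation}\label{recursion}
b_n\leq C_0\sum_{i\geq n+p}b_i+C_p2^{-nk},
\end{equation}
where $C_0$ is independent of $p$.

For $R\geq1$ let $w_n=\min(2^{nk},R\,2^n)$ and $\beta=\sup_nw_nb_n$, which is finite. Since $w_i\geq2^{i-n}w_n$ for $i\geq n$, inequality \eqref{recursion} yields $\beta\leq C_02^{1-p}\beta+C_p$. Take $p$ with $C_02^{1-p}\leq1/2$. Then $\beta\leq 2C_p$, and letting $R\to\infty$ proves the case $m=0$.

For general $m$, write $Q_n=S_{n+2}Q_n+O(h^\infty)$ and use \eqref{bounds}. The series $u=S_0u+\sum_nQ_nu$ therefore converges in $C^{k-1}$. Using the cases $m=k-1$ and $m=k$, we find $m_u(\delta)\leq C\sum_n\min(\delta,2^{-n})=O(\delta|\log\delta|)$.
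\end{proof}

A bound on the dyadic pieces of $u$ does not bound $S_nu$ in $C^k$. It does bound $XS_nu$, because the commutator $[X,S_n]$ involves only two of these pieces.

\begin{lemm}\label{commutator}
For $u\in\mc B_k$, the sequence $XS_nu$ is bounded in $C^k(M)$.
\end{lemm}

\begin{proof}
We have $XS_nu=S_nXu+[X,S_n]u$, and the first term is bounded in $C^k$ by \eqref{bounds}. The operator $[X,S_n]$ is in $\comp$, with wave front set in $\{1<|\xi|<2\}$. On this set $S_{n+1}-S_{n-1}=Q_n+Q_{n-1}$ is microlocally the identity. Thus, for $n\geq1$,
\[ \|[X,S_n]u\|_{C^k}\leq C2^{nk}\|(Q_n+Q_{n-1})u\|_{C^0}+C\|u\|_{C^0},\]
which is bounded by Proposition \ref{zygmund}.
\end{proof}

\section{Proof of the dichotomy}

\subsection{The action of the flow on jets}
Let $\mc J^k$ be the bundle of $k$-jets of functions on $M$, equipped with a smooth norm, and let $\jet^kg(x)$ denote the $k$-jet of $g$ at $x$. The flow acts linearly on $\mc J^k$ by
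\[ \mc L_t\big(\jet^kg(x)\big)=\jet^k(g\circ\varphi_{-t})(\varphi_t(x)).\]
Consider the bundle map
\[ \Lambda:\mc J^k\to\mc J^{k-1}\oplus\mc J^{k-1},\qquad \Lambda\big(\jet^kg(x)\big)=\big(\jet^{k-1}g(x),\,\jet^{k-1}(Xg)(x)\big).\]
If $\jet^{k-1}g(x)=0$, then $\jet^kg(x)$ is a homogeneous polynomial $P$ of degree $k$ on $T_xM$, and $\jet^{k-1}(Xg)(x)$ is the derivative of $P$ in the direction $X(x)$. Hence $\ker\Lambda=\mc P^k$, and the two definitions of $\mc L_t$ agree there.

For $g\in\mc B_k$, set $g_t:=g-g\circ\varphi_{-t}$. By \eqref{integrated}, $g_t\in C^k$ and $\|g_t\|_{C^k}\leq C_t\|Xg\|_{C^k}$. If $g$ is $k$ times differentiable at $x$, it is therefore $k$ times differentiable at $\varphi_t(x)$, and
\begin{equation}\label{affine}
\mc L_t\big(\jet^kg(x)\big)=\jet^kg(\varphi_t(x))-\jet^kg_t(\varphi_t(x)).
\end{equation}

\subsection{The non-resonant case}
We prove 1) of Theorem \ref{main}. Assume that the flow is not $k$-resonant, and let $u\in\mc B_k$.

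\medskip
\textbf{The derivatives of order $k$ are bounded.} Put $u_n=S_nu$ and $M_n=\max_M|\jet^ku_n|$. Suppose that $M_n\to\infty$ along a subsequence. Let $x_n$ be a point where the maximum is attained. After a further extraction,
\[ v_n:=M_n^{-1}\,\jet^ku_n(x_n)\longrightarrow v\in\mc J^k,\qquad |v|=1.\]
By Proposition \ref{zygmund} and Lemma \ref{commutator}, both $u_n$ and $Xu_n$ are bounded in $C^{k-1}$. Thus $\Lambda v=0$, that is, $v\in\mc P^k$. For fixed $t$, formula \eqref{affine} and Lemma \ref{commutator} give $|\mc L_tv_n|\leq1+C_t/M_n$. In the limit $|\mc L_tv|\leq1$ for all $t$, contrary to our assumption.

So $(u_n)$ is bounded in $C^k$. Since $u_n\to u$ in $C^{k-1}$, the derivatives of order $k-1$ of $u$ are Lipschitz.

\medskip
\textbf{They are continuous.} Let $G$ be the set of points where $u$ is $k$ times differentiable. It has full measure by Rademacher's theorem, it is invariant under the flow, and $|\jet^ku|\leq C_1$ on $G$ for some constant $C_1$.

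Let $x_n,x_n'\in G$ tend to the same point $x\in M$, with $\jet^ku(x_n)\to v$ and $\jet^ku(x_n')\to v'$. On $G$ we have $\Lambda\jet^ku=(\jet^{k-1}u,\jet^{k-1}Xu)$, and the right side is continuous on $M$. Hence $v-v'\in\mc P^k_x$. Now apply \eqref{affine} at $x_n$ and at $x'_n$. Since $u_t\in C^k$, its last term has the same limit in both cases. It follows that
\[ |\mc L_t(v-v')|\leq2C_1\quad\textrm{ for all }t\in\rr,\]
and so $v=v'$.

The bounded section $\jet^ku|_G$ thus extends continuously to $M$. A Lipschitz function whose differential agrees almost everywhere with a continuous form is $C^1$. We conclude that $u\in C^k(M)$. The estimate in 1) follows from the closed graph theorem. \qed

\subsection{The resonant case}
Part 2) of Theorem \ref{main} rests on the following family of test functions.

\begin{prop}\label{test}
If the flow is $k$-resonant, there are constants $K,C,c>0$ such that for each large $T$ there exists $u_T\in C^\infty(M)$ with
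\[ \|u_T\|_{\mc B_k}\leq C,\qquad m_{u_T}(\delta_T)\geq c\,T\delta_T,\qquad\textrm{where }\delta_T=e^{-KT}.\]
\end{prop}

\begin{proof}
Let $d=\dim M-1$. All constants below are independent of $T$. Let $P\in\mc P^k_{x_0}$ have norm $1$ and bounded orbit, and extend it to a smooth section $y\mapsto P(y)$ near $x_0$. There is $L>0$ such that $\varphi_t$ and $y\mapsto|\mc L_tP(y)|$ have Lipschitz constants at most $Ce^{L|t|}$. For large $T$ and for $y$ in the ball $B_T=B(x_0,e^{-LT})$, we therefore have
\begin{equation}\label{boundedP}
|P(y)|\geq1/2,\qquad|\mc L_tP(y)|\leq C\quad\textrm{ for }|t|\leq T.
\end{equation}

\medskip
\textbf{An embedded tube.} Given $y$, write $y_t=\varphi_t(y)$. Let $F_t:\rr^d\to X(y_t)^\perp$ be an orthonormal frame which is parallel for the projection of the Levi-Civita connection to $X^\perp$. Set
\[ \Theta(t,z)=\exp_{y_t}(F_tz).\]
There are $r_0,t_0>0$, independent of $y$, such that $\Theta$ is a diffeomorphism onto its image on each set $\{|t-s|\leq t_0,\ |z|\leq r_0\}$. All derivatives of these maps and of their inverses are uniformly bounded.

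We claim that if $K$ is large, then for all large $T$ there is $y\in B_T$ such that $\Theta$ is injective on the whole tube
\[ \mc T=\{|t|\leq T,\ |z|\leq\delta_T^{1/2}\}.\]
Suppose that injectivity fails for some $y$. Then $d(y_t,y_s)\leq2\delta_T^{1/2}$ for some $s,t\in[-T,T]$ with $t-s>t_0$. By the Anosov closing lemma, $y_s$ is within $C\delta_T^{1/2}$ of a periodic orbit of period at most $2T+1$. So $y$ is within $Ce^{LT}\delta_T^{1/2}$ of that orbit. There are at most $e^{CT}$ such orbits; see \cite{FiHa} for both facts.

The points $y$ for which injectivity fails therefore lie in a set of volume at most $e^{C'T}\delta_T^{d/2}$, with $C'$ independent of $K$. For large $K$, this is less than the volume of $B_T$. This proves the claim. We fix such $K$ and $y$, and write $\delta=\delta_T$.

\medskip
\textbf{The test function.} In the coordinates $(t,z)$,
\[ X=a(t,z)\pl_t+\big(A(t)z+R(t,z)\big)\cdot\pl_z,\qquad a(t,0)=1,\quad R=O(|z|^2),\]
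and all derivatives of $a$, $A$ and $R$ are uniformly bounded. The linearized flow on $TM/\rr X$ is given by $\dot z=A(t)z$. Hence the polynomials $P_t(z):=(\mc L_tP(y))(F_tz)$ satisfy
\begin{equation}\label{transport}
\big(\pl_t+A(t)z\cdot\pl_z\big)P_t=0.
\end{equation}
By \eqref{boundedP} and \eqref{transport}, their coefficients are bounded for $|t|\leq T$, together with all their derivatives in $t$.

Choose $\eta\in C_c^\infty((-1,1))$ equal to $1$ near $0$. Choose $\theta\in C^\infty(\rr)$ equal to $0$ near $(-\infty,1/2]$ and to $1$ near $[1,\infty)$. Define
\[ \kappa(z)=\theta\Big(\frac{\log|z|}{\log\delta}\Big),\qquad u_T=T\,\eta(t/T)\,\kappa(z)\,P_t(z).\]
The function $\kappa$ equals $1$ near $\{|z|\leq\delta\}$ and is supported in $\{|z|<\delta^{1/2}\}$. Thus $u_T$, extended by zero, is a smooth function on $M$, and $\|u_T\|_{C^0}\leq CT\delta^{k/2}\leq C$.

\medskip
\textbf{Estimates.} Say that a function $g$ on $\mc T$ has \emph{order} $m$ if $|\pl_t^l\pl_z^\alpha g|\leq C_{l,\alpha}|z|^{m-|\alpha|}$ for all $l$ and $\alpha$. Orders add under multiplication, and a smooth function of order $k$ is bounded in $C^k$. We have
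\[ Xu_T=a\,\eta'(t/T)\,\kappa P_t+\eta(t/T)\,(TX\kappa)\,P_t+T\eta(t/T)\,\kappa\,XP_t .\]
Here $\kappa$ has order $0$ and $P_t$ has order $k$, so the first term has order $k$. Next,
\[ TX\kappa=-\frac1K\,\theta'\Big(\frac{\log|z|}{\log\delta}\Big)\frac{(A(t)z+R)\cdot z}{|z|^2}\]
has order $0$, so the second term also has order $k$. Finally, by \eqref{transport},
\[ XP_t=(a-1)\pl_tP_t+R\cdot\pl_zP_t\]
has order $k+1$. The $C^k$ norm of the third term is thus at most $CT\delta^{1/2}$. This shows that $\|u_T\|_{\mc B_k}\leq C$.

At the point $y=\Theta(0,0)$ we have $\jet^{k-1}u_T=0$. For $|z|\leq\delta$ we have $u_T(0,z)=TP_0(z)$. By \eqref{boundedP}, some derivative of order $k-1$ of $P_0$ is a linear form whose norm is bounded below. So there is a point $y'=\Theta(0,z)$ with $|z|=\delta$ at which $|\jet^{k-1}u_T|\geq cT\delta$. The norm of a $(k-1)$-jet is comparable to $\max_{|I|\leq k-1}|Y^Iu_T|$, and $d(y,y')\leq\delta$. The lower bound for $m_{u_T}(\delta)$ follows.
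\end{proof}

We can now prove 2) of Theorem \ref{main}. The upper bound is contained in Proposition \ref{zygmund}. By the same proposition, each
\[ p_T(u):=m_u(\delta_T)/\omega(\delta_T),\qquad T\in\mathbb N\textrm{ large},\]
is a continuous seminorm on $\mc B_k$. The functions $u_T$ are bounded in $\mc B_k$, while
\[ p_T(u_T)\geq\frac cK\,\frac{\delta_T|\log\delta_T|}{\omega(\delta_T)}\longrightarrow\infty .\]
By the Banach--Steinhaus theorem, $\sup_Tp_T(u)=\infty$ for all $u$ in a residual subset of $\mc B_k$. Taking $\omega(\delta)=\delta$ shows that $\mc B_k\not\subset C^k(M)$. \qed

\subsection{Diffeomorphisms}
Let $F$ be a smooth Anosov diffeomorphism of $M$. Its suspension is the flow of $X=\pl_t$ on $M\times[0,1]$, with $(x,1)$ identified to $(F(x),0)$. This flow is $k$-resonant exactly when $F$ has a nonzero bounded orbit on homogeneous polynomials of degree $k$ on $TM$.

Let $u$ be continuous with $f=u\circ F-u\in C^k$. Choose a smooth function $\beta$ on $[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Then $U(x,t)=u(x)+\beta(t)f(x)$ belongs to the space $\mc B_k$ of the suspension.

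Conversely, let $U\in\mc B_k$ and $u=U(\cdot,0)$. By \eqref{integrated}, both $u\circ F-u$ and $U(x,t)-u(x)$ are $C^k$. In either direction $u$ and $U$ have the same regularity, so Theorem \ref{main} carries over to $F$.

\section{Resonances and Lyapunov exponents}

\subsection{Two criteria}
By the exponents of an ergodic invariant probability measure, we mean its Lyapunov exponents on $TM/\rr X$. The exponents of $\mc L_t$ on $\mc P^k$ are the negatives of the sums of $k$ of these, with repetitions allowed.

\begin{lemm}\label{criteria}
1) If sums of $k$ exponents of an ergodic measure can be arbitrarily close to $0$ as the measure varies, then the flow is $k$-resonant.\\
2) Suppose that there is $\epsilon>0$ with the following property. For each $0\leq j\leq k$, the sums of $j$ positive and $k-j$ negative exponents, taken over all ergodic measures, are either all $\geq\epsilon$ or all $\leq-\epsilon$. Then the flow is not $k$-resonant.
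\end{lemm}

\begin{proof}
1) Assume that the flow is not $k$-resonant. By compactness of the unit sphere bundle of $\mc P^k$, there is $T_0$ such that $\max_{|t|\leq T_0}|\mc L_tP|\geq2|P|$ for all $P$. Iterating, we find for each $P\neq0$ times $s_n$ with $|s_n|\leq nT_0$ and $|\mc L_{s_n}P|\geq2^n|P|$. Hence
\[ \limsup_{|t|\to\infty}|t|^{-1}\log|\mc L_tP|\geq T_0^{-1}\log2 .\]
For an Oseledets vector of exponent $\chi$, the left side equals $|\chi|$. So all the sums stay away from $0$.

2) The Anosov splitting gives a continuous invariant decomposition
\[ \mc P^k=\bigoplus_{j=0}^k\mc P^{j,k-j}\]
according to the degrees in the unstable and in the stable variables. On each summand, the exponents have one sign and are bounded away from $0$. By the semi-uniform subadditive ergodic theorem \cite{StSt}, the summand is uniformly contracted in one direction of time. Its nonzero elements are then unbounded in the other direction. The components of a bounded orbit are bounded, so they all vanish.
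\end{proof}

We shall also use the fact that some invariant probability measure $\mu$ satisfies
\begin{equation}\label{zerodiv}
\int_M\operatorname{div}X\,d\mu=0 .
\end{equation}
Otherwise this integral would have a fixed sign on the compact convex set of invariant probability measures. The Jacobian of $\varphi_t$ would then tend uniformly to $0$ or to $\infty$, which is impossible since $\varphi_t(M)=M$.

For an ergodic measure, the integral in \eqref{zerodiv} is the sum of all the exponents. For a transitive flow, the measures carried by periodic orbits are dense among invariant probability measures, by a theorem of Sigmund \cite{Sig}.

\subsection{Proof of Corollary \ref{dim3}}
Anosov diffeomorphisms of surfaces are transitive, so it is enough to treat flows. The bundles $E_u$ and $E_s$ have rank one. Hence $\chi_u$ and $\chi_s$ extend to positive, continuous, affine functions on the set of invariant probability measures. The range of $\chi_u/\chi_s$ is a compact interval $I$. It contains $1$ by \eqref{zerodiv}. By Sigmund's theorem it lies in $[1/r,r]$ and contains $r$ or $1/r$.

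If $k$ is even, take $j=k/2$. If $k$ is odd and $(k-1)r\geq k+1$, take $j=(k\pm1)/2$, with the sign chosen so that $(k-j)/j\in I$. In both cases $j\chi_u-(k-j)\chi_s$ vanishes at some invariant measure, and so takes arbitrarily small values on periodic orbits. The flow is $k$-resonant by Lemma \ref{criteria}.

Now let $k$ be odd with $(k-1)r<k+1$. For $j\geq(k+1)/2$,
\[ j\chi_u-(k-j)\chi_s\geq\tfrac12\big(k+1-(k-1)r\big)\chi_u,\]
which is bounded below by a positive constant. For $j\leq(k-1)/2$, the sum is likewise bounded above by a negative constant. So the flow is not $k$-resonant, and Theorem \ref{main} gives the stated criterion.

Finally, $r=1$ if and only if $\operatorname{div}X$ has zero integral over all periodic orbits. By the smooth Liv\v{s}ic theorem \cite{Li,DMM}, this is equivalent to the existence of a smooth invariant volume. \qed

\subsection{Proof of Corollary \ref{higher}}
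1) The Poincar\'e map of a closed geodesic is symplectic, so its exponents come in pairs $\pm\chi$. For even $k$, some sum of $k$ of them is zero.

Under the curvature assumption, the absolute values of all exponents lie in $[b,a]$. Let $k$ be odd. A sum of $k$ exponents with a majority of positive terms is at least $\frac12((k+1)b-(k-1)a)>0$. With a majority of negative terms, it is at most the negative of this number. Lemma \ref{criteria} applies in both cases.

2) The real hyperbolic case is the case $a=b$ of 1). For the other locally symmetric spaces, the exponents are $\pm1$ and $\pm2$ after scaling. The relations $1-1=0$ and $1+1-2=0$ produce a vanishing sum of every length $k\geq2$. No Anosov flow is $1$-resonant, by 2) of Lemma \ref{criteria}.

3) The action on polynomials of degree $k$ is given by a constant matrix. Its eigenvalues are the inverses of the products of $k$ eigenvalues of the automorphism. An invertible real matrix has a nonzero bounded two-sided orbit exactly when it has an eigenvalue of modulus one.

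4) By \eqref{zerodiv} and Sigmund's theorem, there are periodic orbits for which the sum of all $\dim M-1$ exponents is arbitrarily small. Repeating each exponent $k/(\dim M-1)$ times, we can apply 1) of Lemma \ref{criteria}. \qed

\end{document}
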